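# One positive integral for the Luo–Tan measures of pairs of pants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doan, Parlier and Tan proved monotonicity, a comparison, a geometric-mean inequality and a lower bound for the terms of the Luo–Tan identity. We show that each term is a sum of three values of a single function, which is the integral of a positive kernel over a rectangle. Each of their assertions then follows in a few lines. The proof is self-contained and can be checked by hand.

## 1. Introduction

The identity of Luo and Tan [LT], in the form given by Hu and Tan [HT], states that on a closed hyperbolic surface of genus $g$

$$\sum\varphi+\sum\eta=8\pi^2(g-1).$$

The sums run over the properly and the improperly embedded geodesic pairs of pants, respectively. The terms are explicit functions of the numbers $e^{-\ell/2}$, where $\ell$ runs over the boundary lengths. We need only their definitions, which we recall from [DPT, §2].

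### Definitions

Write $\bar r=1-r$. The Rogers dilogarithm $L$ is the continuous function on $[0,1]$ with

$$L(0)=0,\qquad 2L'(r)=-\frac{\log \bar r}{r}-\frac{\log r}{\bar r}.$$

It satisfies Euler's relation $L(r)+L(\bar r)=\pi^2/6$. For $a,b\in(0,1)$ put

$$P=\frac{\bar a}{1-ab},\qquad Q=\frac{\bar b}{1-ab},\qquad R=\frac{a\,\bar b^{2}}{b\,\bar a^{2}},$$

and, when $R<1$,

$$T(a,b)=2L(P)-2L(Q)-L(b)-L(R).$$

With $\{i,j,k\}=\{1,2,3\}$, the first function is

$$\varphi(x_1,x_2,x_3)=4\sum_{i\ne j}T(x_i^2,h_j),\qquad h_j=\frac{(x_i+x_jx_k)(x_k+x_ix_j)}{(x_j+x_ix_k)(1+x_1x_2x_3)}.\tag{1}$$

With $s=y^2$, $U=1+xs$ and $h=(x+s)/U$, the second is

$$\begin{aligned}\frac{\eta(x,y)}8={}&L\Big(\frac{s(1+x)^2}{hU^2}\Big)-L\Big(\frac{s\bar x^2}{hU^2}\Big)-2L(h)\\&+2L\Big(\frac{U}{1+s}\Big)-2L\Big(\frac{\bar x}{1+s}\Big)+2L\Big(\frac{U}{1+x}\Big)-2L\Big(\frac{\bar s}{1+x}\Big).\end{aligned}\tag{2}$$

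When a variable equals $1$, which corresponds to a cusp, the functions are defined by continuity.

### The known result

**Theorem A** (Doan–Parlier–Tan [DPT, Theorem 1.1]). *The functions $\varphi$ and $\eta$ are strictly increasing in each variable on $(0,1]^3$ and $(0,1]^2$. For all $x,y,z\in(0,1]$, with $t=\sqrt[3]{xyz}$,*

$$\varphi(x,y,y)\le\eta(x,y),\qquad \varphi(x,y,z)\ge\varphi(t,t,t)>-24t^3\log t+24t^3.$$

The only earlier proof I know is that of [DPT, §5]. (All references and comparisons here are to the arXiv version.) It treats the assertions separately, using six long derivative formulas, each with its own estimates. The geometric-mean inequality needs three auxiliary inequalities and an infinite iteration. The lower bound is reduced to the positivity of a polynomial of degree eight. The authors describe several steps as quite technical and report checking them with computer algebra.

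### What is new

For $0\le s,u\le1$ define

$$F(s,u)=2L(s)+2L\Big(\frac{u}{1+u}\Big)-2L\Big(\frac{s+u}{1+u}\Big).$$

**Theorem B.** *For $s,u,x,y,z\in(0,1]$,*

$$F(s,u)=\int_0^s\!\!\int_0^u K(p,q)\,dq\,dp,\qquad K(p,q)=\frac{\log(1+q)-\log(1-p)}{(p+q)^2},\tag{3}$$

$$\varphi(x,y,z)=8\big[F(x^2,xyz)+F(y^2,xyz)+F(z^2,xyz)\big],\tag{4}$$

$$\eta(x,y)=8\big[F(x^2,xy^2)+F(y^2,xy^2)+F(y^2,x)\big].\tag{5}$$

To my knowledge, formulas (4) and (5) and the resulting proof of Theorem A are new. The monotonicity statements and the comparison become the fact that $K>0$. The geometric-mean inequality becomes Jensen's inequality, and the lower bound comes from two Taylor terms of the logarithm.

Section 2 deduces Theorem A, together with its equality cases. Section 3 proves Theorem B directly from the definitions. No lemma of [DPT] is used.

Two ingredients have precedents. The wedge calculus of Section 3 is the standard way to verify dilogarithm identities (see [Z]). Integrals of the same type as (3) occur in the volume computations of [B] and [LT].

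## 2. Theorem B implies Theorem A

**Monotonicity.** Since $K>0$, the function $F$ is strictly increasing in each variable on $(0,1]^2$. By (4) and (5), so are $\varphi$ and $\eta$.

**Comparison.** By (4) and (5),

$$\eta(x,y)-\varphi(x,y,y)=8\big[F(y^2,x)-F(y^2,xy^2)\big]\ge0,$$

with equality exactly when $y=1$.

**Geometric mean.** For $0<s<1$, formula (3) gives

$$s\,\partial_sF(s,u)=\int_0^u\frac{s}{s+q}\cdot\left(\frac1{s+q}\int_{1-s}^{1+q}\frac{dr}r\right)dq.$$

The first factor is strictly increasing in $s$. So is the second, because it is the mean of the decreasing function $1/r$ over $[1-s,1+q]$. Both factors are positive. Hence $F(s,u)$ is a strictly convex function of $\log s$, and by continuity this holds on all of $0<s\le 1$.

Take $u=xyz=t^3$. Jensen's inequality and (4) give

$$\varphi(x,y,z)\ge24F(t^2,t^3)=\varphi(t,t,t),$$

with equality exactly when $x=y=z$.

**Lower bound.** From $\log(1+q)\ge q-q^2/2$ and $-\log(1-p)\ge p+p^2/2$ we get

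$$K(p,q)\ge\frac1{p+q}+\frac{p-q}{2(p+q)}.$$

Let $0<u\le s\le1$. The last term has integral zero over $[0,u]^2$ by antisymmetry, and it is nonnegative on $[u,s]\times[0,u]$. Therefore

$$F(s,u)\ge\int_0^s\!\!\int_0^u\frac{dq\,dp}{p+q}=u\log\frac su+(s+u)\log\Big(1+\frac us\Big)>u\log\frac su+u,$$

where the last step uses $\log(1+r)>r/(1+r)$ for $r>0$. Taking $s=t^2$ and $u=t^3$ gives

$$\varphi(t,t,t)=24F(t^2,t^3)>-24t^3\log t+24t^3.\qquad\blacksquare$$

## 3. Proof of Theorem B

For positive smooth functions $f,g$, define the one-form

$$f\wedge g=\log f\;d\log g-\log g\;d\log f.$$

We use three rules, all immediate from the definitions:

$$f\wedge g=-\,g\wedge f,\qquad (f_1f_2)\wedge g=f_1\wedge g+f_2\wedge g,\qquad 2\,dL(f)=f\wedge\bar f.$$

In particular $f\wedge f=0$. Applied to $F$, with $U=1+u$, the rules give

$$\begin{aligned}dF(s,u)&=s\wedge\bar s+U\wedge u-\frac{s+u}{U}\wedge\frac{\bar s}{U}\\&=\bar s\wedge\frac{s+u}{sU}+\frac{s+u}{u}\wedge U.\end{aligned}\tag{6}$$

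For $T$, note that $\bar P=aQ$, $\bar Q=bP$, $R=aQ^2/(bP^2)$ and $Q/P=\bar b/\bar a$. Hence

$$P\wedge\bar P-Q\wedge\bar Q=P\wedge(aQ^2)+b\wedge Q=P\wedge R+b\wedge\frac{\bar b}{\bar a}.$$

Doubling this and subtracting $b\wedge\bar b+R\wedge\bar R$ gives

$$2\,dT(a,b)=b\wedge\frac{\bar b}{\bar a^2}+(P^2\bar R)\wedge R.\tag{7}$$

By continuity, it suffices to prove (4) and (5) when all variables lie in $(0,1)$. In each case we show that the two sides have the same differential and the same limit along one path.

### Proof of (3)

The coefficient of $ds$ in (6) is

$$\partial_sF=\frac{\log(1-s)-\log(1+u)}{s+u}-\frac{\log(1-s)}s+\frac1{1-s}\log\frac{s+u}{s(1+u)}.$$

Differentiate in $u$. The two rational terms $\mp1/((s+u)(1+u))$ cancel, leaving $\partial_u\partial_sF=K(s,u)$.

The function $F$ is continuous on $[0,1]^2$ and vanishes when $s=0$ or $u=0$. Integrating over compact rectangles that exhaust $(0,s)\times(0,u)$ gives (3), by monotone convergence.

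### Proof of (4)

Put

$$s_i=x_i^2,\quad u=x_1x_2x_3,\quad u_i=u/s_i,\quad U=1+u,\quad A_i=1+u_i,\quad \Pi=A_1A_2A_3.$$

Then $u_iu_j=s_k$ and $uu_j=s_is_k$.

We first express the arguments of $T(s_i,h_j)$ in these variables. Since $A_jU-u_jA_iA_k=1-s_i-s_k+s_is_k$, we have

$$h_j=\frac{u_jA_iA_k}{A_jU},\qquad \bar h_j=\frac{\bar s_i\bar s_k}{A_jU}.$$

Using $1/P=1+a\bar b/\bar a$, the values of $P$ and $R$ at $(s_i,h_j)$ are

$$P_{ij}=\frac{A_jU}{U+u_jA_k},\qquad R_k=\frac{u_k\bar s_k^{\,2}}{\Pi U}.$$

Writing $\Pi=A_k(1+u_i+u_j+s_k)$, we find

$$\Pi U-(U+u_iA_k)(U+u_jA_k)=(A_k-U)(U-s_kA_k)=u_k\bar s_k^{\,2}.$$

Thus $\bar R_k=(U+u_iA_k)(U+u_jA_k)/(\Pi U)>0$, and

$$P_{ij}P_{ji}\bar R_k=U/A_k.$$

Now sum (7) over the six pairs $(i,j)$. For fixed $j$, the two terms $b\wedge(\bar b/\bar a^2)$ add up to $2\,(A_jU)\wedge h_j$. For fixed $k$, the two terms $(P^2\bar R)\wedge R$ add up to $2\,(U/A_k)\wedge R_k$. So

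$$d\varphi=4\sum_k\Big[A_k\wedge\frac{h_k}{R_k}+U\wedge(h_kR_k)\Big].$$

Here

$$\frac{h_k}{R_k}=\Big(\frac{\Pi}{A_k\bar s_k}\Big)^2,\qquad h_kR_k=\Big(\frac{u_k\bar s_k}{A_kU}\Big)^2,\qquad \sum_kA_k\wedge\Pi=\Pi\wedge\Pi=0.$$

Therefore

$$d\varphi=8\sum_k\Big[\bar s_k\wedge\frac{A_k}U+\frac{A_k}{u_k}\wedge U\Big]=8\sum_k dF(s_k,u),$$

where the last equality is (6) with $s_k+u=s_kA_k$.

Finally, let $x_1=x_2=x_3\to0$. Then $s_i,h_j,R_k\to0$ and $P,Q\to1$, so $\varphi\to0$. The right side of (4) also tends to $0$. This proves (4).

### Proof of (5)

As in (2), let $s=y^2$, $U=1+xs$ and $h=(x+s)/U$. Then $\bar h=\bar x\bar s/U$ and $1-sh=(1-s^2)/U$. At $(a,b)=(s,h)$ we therefore have

$$P=\frac U{1+s},\qquad Q=\frac{\bar x}{1+s},\qquad R=\frac{s\bar x^2}{hU^2},\qquad \bar R=\frac{x(1+s)^2}{hU^2}.$$

The values at $(x,h)$ are obtained by exchanging $x$ and $s$. Applying Euler's relation to the first term of (2) gives

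$$\eta/8=T(s,h)+T(x,h)+\pi^2/6.\tag{8}$$

By (7),

$$\begin{aligned}2\,dT(s,h)&=h\wedge\frac{\bar x}{\bar sU}+\frac xh\wedge\frac{s\bar x^2}{hU^2}\\&=2\Big(x\wedge\frac{\bar x}U\Big)-h\wedge\bar h+\Big[x\wedge s+h\wedge\frac xs\Big].\end{aligned}$$

The square bracket changes sign when $x$ and $s$ are exchanged. Hence

$$\begin{aligned}\frac{d\eta}8&=x\wedge\frac{\bar x}U+s\wedge\frac{\bar s}U-h\wedge\bar h\\&=\bar x\wedge\frac hx+\bar s\wedge\frac hs+\frac h{xs}\wedge U.\end{aligned}\tag{9}$$

On the other hand, with $X=1+x$, formula (6) gives

$$\begin{aligned}dF(x^2,xs)&=(\bar xX)\wedge\frac hx+\frac hs\wedge U,\\ dF(s,xs)&=\bar s\wedge\frac XU+\frac Xx\wedge U,\\ dF(s,x)&=\bar s\wedge\frac{hU}{sX}+\frac{hU}x\wedge X.\end{aligned}$$

When these three lines are added, the terms containing $X$ cancel, and what remains is (9).

Finally, let $x=s\to0$. Then $h\to0$, $P,Q\to1$ and $R\to\frac12$. By (8), $\eta/8\to\pi^2/6-2L(\frac12)=0$. The right side of (5) also tends to $0$. This proves (5) and completes the proofs of Theorems B and A. $\blacksquare$

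**Remark.** The last lemma of [DPT] states, without a written proof, that $\varphi(x,y,z)\le\varphi(x,yz,1)$. This inequality also follows at once from (4). With $u=xyz$, convexity in $\log s$ gives $F(y^2,u)+F(z^2,u)\le F(y^2z^2,u)+F(1,u)$.
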